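\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[$2$-nondegenerate tubes with nilpotent symbols]{Elementary proofs for a family of $2$-nondegenerate tube hypersurfaces with nilpotent symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kol\'a\v r, Kossovskiy and Sykes found a family of uniformly $2$-nondegenerate tubes in $\C^{n+1}$ that depends on a function of one variable, and classified it for $n>4$. We give short, self-contained proofs of both results. Nondegeneracy follows by completing a square. For the classification we compute all CR equivalences directly, from one matrix identity along the Levi leaves. No prolongation theory, holomorphic extension or prior knowledge of symmetries is needed. The computation shows that the equivalence criterion requires a sign condition when $n$ is even. The symmetry algebras and the homogeneous members of the family are obtained as a corollary.
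\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real hypersurfaces that are Levi degenerate and $2$-nondegenerate at every point. Their study goes back to Freeman \cite{Fr}, and in $\C^3$ they are well understood; see for instance \cite{FK,KK}. In higher dimensions they carry a further invariant, the CR symbol of Porter and Zelenko \cite{PZ}. Explicit infinite-dimensional families with constant nilpotent symbol were found by Kol\'a\v r, Kossovskiy and Sykes \cite{KKS}. Our goal is to prove their main results by elementary means.

Let $z_j=x_j+iy_j$, $0\le j\le n$, be the coordinates of $\C^{n+1}$. For $f:\R\to\R$, let $M_f$ be the tube
\begin{equation}\label{Mf}
x_0=f(x_1)+P,\qquad P=\sum_{j,k\ge1,\ j+k\le n}x_jx_kx_n^{\,n-j-k}.
\end{equation}
The first result is \cite[Theorem 1.1]{KKS}. Its terms are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
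Let $n>2$ and let $f$ be twice differentiable. At every point of $M_f$ the Levi kernel has dimension one, and the Levi kernel adjoint operators are the multiples of a nonzero nilpotent operator with one-dimensional kernel. In particular, $M_f$ is uniformly $2$-nondegenerate.
\end{theorem}

In \cite{KKS} this is proved by writing out the Hessian of $f+P$ and exhibiting a null vector, to be checked by multiplication. In Section \ref{proofmain} we recognize $P$ as the quadratic form of a resolvent. Completing the square then displays the rank, the kernel and the adjoint operator at once.

The same calculation provides coordinates in which the equivalence problem, the harder part of \cite{KKS}, can be solved by hand.

\begin{theorem}\label{class}
Let $n>4$ and let $f,\tilde f$ be smooth, with $f(0)=\tilde f(0)=0$. The germs of $M_f$ and $M_{\tilde f}$ at the origin are smoothly CR equivalent if and only if
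\begin{equation}\label{criterion}
f^{(4)}(x)=c_1\tilde f^{(4)}(c_2x)\quad\text{near }0
\end{equation}
for some nonzero real constants $c_1,c_2$, with $c_1>0$ when $n$ is even. Every such equivalence is a polynomial automorphism of $\C^{n+1}$ of degree at most three.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{KKS}, except that the constants are not restricted there. (We refer throughout to the arXiv text.) The restrictions cannot be omitted. For example, $M_{x^4}$ and $M_{-x^4}$ are inequivalent for even $n>4$.
\end{remark}

The proof in \cite{KKS} first determines the symmetry algebra of $M_0$, using the prolongation theorems of \cite{SZ,SZ2}. It then extends a CR map holomorphically and analyzes its weighted expansion. Our proof, in Section \ref{classification}, uses none of these results. It compares the coframes of $M_f$ and $M_{\tilde f}$ along one Levi leaf, and integrates the resulting triangular system by means of holomorphic functions of one variable. Since it finds all equivalences, the symmetry algebras now come last. In Section \ref{algebras} we deduce the following form of \cite[Theorems 1.4 and 1.5]{KKS}.

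\begin{corollary}\label{sym}
Let $n>4$, let $f$ be smooth with $f(0)=0$, and put $\psi=f^{(4)}$. Then
\[
\dim\hol(M_f,0)=2n+1+\dim\mathfrak a,\qquad
\mathfrak a=\{(\alpha,\beta,\gamma)\in\R^3:(\alpha x+\beta)\psi'=\gamma\psi\text{ near }0\},
\]
and all dimensions from $2n+1$ to $2n+4$ occur. The hypersurface is locally homogeneous at $0$ if and only if $\psi$ is, up to the equivalence of Theorem \ref{class}, one of $0$, $\pm e^x$ and $\pm(1+x)^\nu$ with $\nu\in\R$.
\end{corollary}

Several ingredients come from earlier work. The idea of viewing a Levi leaf as a curve of subspaces in a contact hyperplane of the leaf space is due to Sykes and Zelenko \cite[Section 2]{SZ}. They also treated the case $n=5$ by means of an absolute parallelism \cite[Section 10]{SZ}. Resolvent formulas for $2$-nondegenerate models appear in work of Gregorovi\v c, Kol\'a\v r and Sykes, and our identity \eqref{curve} is a close relative of their equivalence criterion for such models \cite[Theorem 1.2 and Proposition 1.6]{GKS}. The dilations, shears and affine vector fields below all occur in \cite{KKS}. What we add is the direct argument that there are no other maps. No result of these papers is used in the proofs.

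\section{Preliminaries}\label{prelim}

We also write $w=u+iv=z_0$ and $\zeta=s+it=z_n$. On a tube $u=\Phi(x_1,\dots,x_n)$ we take $v,z_1,\dots,z_n$ as coordinates, and we denote partial derivatives of $\Phi$ by subscripts. Put
\[
X_j=\partial_{z_j}-\tfrac i2\Phi_j\partial_v\quad(1\le j\le n),\qquad
\theta=dv-\sum_{j=1}^n\Phi_j\,dy_j .
\]
The fields $X_j$ span the holomorphic tangent bundle $H$, and the real form $\theta$ has kernel $H\oplus\bar H$. On the tube we have
\begin{equation}\label{bracket}
i\theta=dw-\sum_{j=1}^n\Phi_j\,dz_j,\qquad [X_j,\bar X_k]=\tfrac i2\Phi_{jk}\,\partial_v .
\end{equation}
So the Levi form is represented by the Hessian of $\Phi$. Suppose that its kernel $K\subset H$ is spanned by a nowhere zero field $V$. The \emph{Levi kernel adjoint operators} \cite{PZ} at a point are the multiples of the antilinear operator
\[
\operatorname{ad}_V:H/K\to H/K,\qquad X\mapsto[V,\bar X]\bmod \bar H\oplus K .
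\]
The tube is \emph{uniformly $2$-nondegenerate} if $\operatorname{ad}_V$ vanishes nowhere. A \emph{CR function} is a function annihilated by $\bar H$.

Set $m=n-1$ and $z=x+iy=(z_1,\dots,z_m)$. Let $e_1,\dots,e_m$ be the standard basis of $\C^m$, and define a symmetric bilinear form and a shift by
\[
\ip{\xi}{\eta}=\sum_{j=1}^m\xi_j\eta_{n-j},\qquad Ne_j=e_{j+1}\quad(j<m),\qquad Ne_m=0 .
\]
Then $\ip{\xi}{N^l\eta}=\sum_{j+k=n-l}\xi_j\eta_k$. In particular, $N$ is self-adjoint and $\ip{\xi}{N^{m-1}\eta}=\xi_1\eta_1$. Finally, put
\[
R=(1-sN)^{-1}=1+sN+s^2N^2+\cdots,\qquad A=NR .
\]

\section{Proof of Theorem \ref{main}}\label{proofmain}

By \eqref{Mf} we have $P(x,s)=\ip{x}{Rx}$. Hence, for any vector $p$,
\begin{equation}\label{square}
P\bigl(x+(1-sN)p,\,s\bigr)=P(x,s)+2\ip px+\ip{p}{(1-sN)p}.
\end{equation}
From now on let $p=Rx$. Given an increment $(\xi,\tau)$ of $(x,s)$, put $\eta=\xi+\tau Np$. Applying \eqref{square} with this $p$ at the point $(\eta,s+\tau)$ gives
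\begin{equation}\label{taylor}
P(x+\xi,s+\tau)=P(x,s)+2\ip p\xi+\tau\ip p{Np}+P(\eta,s+\tau).
\end{equation}
Since $\eta_1=\xi_1$, the Hessian of $\Phi=f(x_1)+P$ is therefore the quadratic form
\begin{equation}\label{hessian}
(\xi,\tau)\mapsto\ip{\eta}{(2R+f''(x_1)N^{m-1})\eta}.
\end{equation}
The matrix in parentheses is triangular with diagonal entries $2$, so it is invertible. The kernel of the Hessian is thus the line $\eta=0$. As $Np=Ax$, the Levi kernel is spanned by
\[
V=X_n-\sum_{k=1}^m(Ax)_kX_k .
\]
In $[V,\bar X_j]$ the terms coming from \eqref{bracket} cancel, because $V$ lies in the Levi kernel. What remains is
\begin{equation}\label{ad}
[V,\bar X_j]=\tfrac12\sum_{k=1}^mA_{kj}X_k\qquad(1\le j\le m).
\end{equation}
So $\operatorname{ad}_V$ is the map $\xi\mapsto\frac12A\bar\xi$. The real matrix $A=RN$ is nilpotent with kernel $\C e_m$, and it is nonzero because $m\ge2$. \qed

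\begin{remark}
The proof applies equally to an orthogonal sum $N\neq0$ of shifts, with a function $f_j$ of the first variable of each block, and shows that $A$ has the Jordan type of $N$. This gives the examples with arbitrary nilpotent symbols of \cite[Theorem 4.4]{KKS}. For a block of size one, invertibility in \eqref{hessian} requires $f_j''\ne-2$.
\end{remark}

\section{Holomorphic classification}\label{classification}

From now on $m=n-1\ge4$, and all functions and maps are smooth. There are two kinds of explicit equivalences. For nonzero real $a,c$, the \emph{dilation}
\[
D_{a,c}:\quad w\mapsto a^2c^{n-2}w,\qquad z_j\mapsto ac^{j-1}z_j\quad(1\le j\le m),\qquad\zeta\mapsto c\zeta
\]
multiplies $u-P$ by $a^2c^{n-2}$. For a real polynomial $Q(x_1)=\sum_{j=0}^3\alpha_jx_1^j$ and $\varepsilon\in\R$, the \emph{shear} $S_{Q,\varepsilon}$ adds $G(z_1)$ to $w$, adds $g(z_1)$ to $z_m$, and fixes the other coordinates, where
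\begin{equation}\label{shear}
G=\alpha_0+\alpha_1z_1+i\varepsilon z_1^2-\tfrac12\alpha_3z_1^3,\qquad
g=(i\varepsilon-\tfrac12\alpha_2)z_1-\tfrac34\alpha_3z_1^2 .
\end{equation}
The variable $x_m$ enters $P$ only through $2x_1x_m$. So the shear adds $\re G-2x_1\re g=Q(x_1)$ to $u-P$, and maps $M_f$ onto $M_{f+Q}$.

\begin{theorem}\label{maps}
Every germ of a CR diffeomorphism $F:(M_f,0)\to(M_{\tilde f},0)$ has the form $D_{a,c}\circ S_{Q,\varepsilon}$ with $Q(0)=0$.
\end{theorem}

Theorem \ref{class} follows at once. Indeed, such a map takes $M_f$ to $M_{\tilde f}$ exactly when $\tilde f(ax_1)=a^2c^{n-2}(f+Q)(x_1)$. A suitable $Q$ exists exactly when \eqref{criterion} holds with $(c_1,c_2)=(a^2c^{2-n},a)$, and these are the pairs allowed in Theorem \ref{class}.

The proof of Theorem \ref{maps} rests on two lemmas.

\begin{lemma}\label{cr}
A CR function $\chi$ on $M_f$ with $V\chi=0$ is locally a holomorphic function of $z_1$. A real-valued CR function is locally constant.
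\end{lemma}

\begin{proof}
The fields that annihilate $\chi$ are closed under brackets. By \eqref{ad} they include $X_2,\dots,X_m$, and hence also $[X_m,\bar X_1]=i\partial_v$. Together with $V$ and $\bar H$ these span $\ker dz_1$, so $d\chi$ is a multiple of $dz_1$. A real CR function satisfies $V\chi=\overline{\bar V\chi}=0$, so it is a real-valued holomorphic function of $z_1$.
\end{proof}

Consider the $\C^m$-valued form
\[
\omega=dz+Np\,d\zeta=dz+Ax\,d\zeta .
\]
The forms $\theta,\omega_1,\dots,\omega_m,d\zeta$ are a basis of the annihilator of $\bar H$. Omitting $d\zeta$ leaves a basis of the annihilator of $\bar H\oplus K$. By \eqref{hessian}, the Levi form in the coordinates $\omega$ on $H/K$ is
\[
\mathcal L(\xi,\eta)=2\ip{\xi}{R\bar\eta}+f''(x_1)\,\xi_1\bar\eta_1 .
\]
Let $F$ be as in Theorem \ref{maps}. A tilde will mark an object on $M_{\tilde f}$, pulled back by $F$; thus $F=(\tilde w,\tilde z,\tilde\zeta)$. Since $F$ preserves $H$ and $K$,
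\begin{equation}\label{coframe}
\tilde\theta=\lambda\theta,\qquad
\tilde\omega\equiv B\omega\pmod\theta,\qquad
d\tilde\zeta\equiv c\,d\zeta\pmod{\theta,\omega}
\end{equation}
for some functions $\lambda$, $B$, $c$ with values in $\R\setminus\{0\}$, $GL_m(\C)$, $\C\setminus\{0\}$ respectively, and
\begin{equation}\label{levi}
\tilde{\mathcal L}(B\xi,B\eta)=\lambda\,\mathcal L(\xi,\eta).
\end{equation}
Let $b=Be_1$ be the first column of $B$, and let $a=b_1$.

\begin{lemma}\label{key}
The functions $a$ and $c$ are real, and $B$ is lower triangular with $B_{jj}=ac^{j-1}$. For every $k\ge1$,
\begin{align}
BA^k&=c^k\tilde A^k\bar B,\label{powers}\\
c^k\ip{b}{N^k\tilde R^{k+1}b}&=\lambda\ip{e_1}{N^kR^{k+1}e_1}.\label{column}
\end{align}
\end{lemma}

\begin{proof}
Put $q=y+tNp$ and $r=v+t\ip p{Np}$. Then $(p,q,r,\zeta)$ are coordinates on $M_f$, and $z=(1-\zeta N)p+iq$. Reading the first derivatives of $P$ from \eqref{taylor}, we find
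\[
\theta=dr-f'(p_1)\,dq_1-2\ip p{dq},\qquad \omega=(1-\zeta N)\,dp+i\,dq .
\]
In particular $2N\,dp=A(\omega+\bar\omega)$. The leaves of $K\oplus\bar K$ are the lines on which $(p,q,r)$ is constant. As $F$ maps leaves to leaves, $\tilde p,\tilde q,\tilde r$ are functions of $p,q,r$ alone.

Fix a point. Let $E$ be the hyperplane $\theta=0$ in the complexified tangent space of $(p,q,r)$-space at the leaf through this point. The values of $\omega$ and $\bar\omega$ at the fixed point are independent linear coordinates on $E$. Now move along the leaf from $\zeta$ to $\zeta+2\tau$. The form $\omega$ becomes $\omega-\tau A(\omega+\bar\omega)$, whose kernel in $E$ is the graph
\[
\omega=\sum_{k\ge1}\tau^kA^k\,\bar\omega .
\]
The image point moves from $\tilde\zeta$ to $\tilde\zeta+2\tilde\tau$, where $\tilde\tau=c\tau+o(\tau)$. The kernel of the new $\tilde\omega$ is given by the same formula with tildes. By \eqref{coframe} at the new point, the two kernels coincide. Since $\tilde\omega=B\omega$ on $E$ at the fixed point, this means that
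\begin{equation}\label{curve}
\sum_{k\ge1}\tau^kBA^k=\sum_{k\ge1}\tilde\tau^k\tilde A^k\bar B
\end{equation}
for all small $\tau\in\C$, with all matrices evaluated at the fixed point.

The first order terms give $BA=c\tilde A\bar B$. Both $A$ and $\tilde A$ map $W_j=\operatorname{span}(e_j,\dots,e_m)$ onto $W_{j+1}$, so $BW_j=W_j$ by induction on $j$. Thus $B$ is lower triangular. The $(2,1)$ entry of \eqref{curve} now reads $\tau B_{22}=\tilde\tau\bar a$. Hence $\tilde\tau=c\tau$ exactly, and \eqref{powers} follows by comparing powers of $\tau$.

The $(j+k,j)$ entry of \eqref{powers} is $B_{j+k,j+k}=c^k\bar B_{jj}$. So $B_{22}=c\bar a$ and $B_{33}=c^2\bar a$. Because $m\ge4$, we can then compute $B_{44}$ in three ways:
\[
c^3\bar a=c^2\bar c\,a=c\,\bar c^2a .
\]
The second equality shows that $c$ is real, and then the first shows that $a$ is real.

Finally, \eqref{column} is \eqref{levi} for $\xi=e_1$ and $\eta=A^ke_1$. Indeed, $B\eta=c^k\tilde A^k\bar b$, and $f''$ and $\tilde f''$ drop out because $\eta$ and $B\eta$ have first component zero.
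\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
All congruences below are modulo $\theta$.

\smallskip
\emph{Step 1: $a$ and $c$ are constant.} Since $\omega_1=dz_1$, we have $d\tilde z_1\equiv a\,dz_1$. By Lemma \ref{cr}, $\tilde z_1$ is a holomorphic function of $z_1$. Its derivative $a$ is real, hence constant, and $\tilde z_1=az_1$.

Taking $k=m-1$ in \eqref{column} gives $\lambda=a^2c^{m-1}$. By \eqref{bracket} and \eqref{coframe}, the closed form
\[
\Omega=dw\wedge dz_1\wedge\dots\wedge dz_m\wedge d\zeta
=i\theta\wedge\omega_1\wedge\dots\wedge\omega_m\wedge d\zeta
\]
satisfies $\tilde\Omega=J\Omega$, where $J=\lambda c\det B=a^{m+2}c^{m(m+1)/2}$. Hence $dJ\wedge\Omega=0$, which says that $J$ is a CR function. Being real, it is constant, and so $c$ is constant. We replace $F$ by $D_{a,c}^{-1}\circ F$ and change $\tilde f$ accordingly. Then $a=c=\lambda=1$ and $\tilde z_1=z_1$.

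\smallskip
\emph{Step 2: $\tilde\zeta=\zeta$.} We have $V(\tilde\zeta-\zeta)=c-1=0$, so $\tilde\zeta=\zeta+\sigma(z_1)$ with $\sigma$ holomorphic. For $k=m-2$, equation \eqref{column} reads $2b_2+(m-1)\tilde s=(m-1)s$, that is,
\[
b_2=-\tfrac{m-1}2\re\sigma .
\]
On the other hand, $\omega_2=dz_2+x_1\,d\zeta$ and $\tilde\omega_2\equiv\omega_2+b_2\,dz_1$, so
\[
d(\tilde z_2-z_2)\equiv(b_2-x_1\sigma')\,dz_1 .
\]
By Lemma \ref{cr}, $\tilde z_2-z_2$ is holomorphic in $z_1$, and hence so is its derivative $b_2-x_1\sigma'$. Applying $\partial/\partial\bar z_1$ to the latter gives $(m-1)\overline{\sigma'}+2\sigma'=0$. Since $m-1>2$, this forces $\sigma'=0$, and so $\sigma=\sigma(0)=0$.

\smallskip
\emph{Step 3: $F$ is a shear.} Now $\tilde R=R$ and $\tilde A=A$. Taking $k=m-j$ in \eqref{column}, successively for $j=2,\dots,m-1$, gives $2b_j=0$. Thus $b=e_1+he_m$ for some function $h$. By \eqref{powers}, $B$ fixes the vectors $A^ke_1$ with $k\ge1$, and these span $W_2$. Therefore $\tilde\omega\equiv B\omega$ becomes
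\[
d(\tilde z-z)+A(\tilde x-x)\,d\zeta\equiv h\,e_m\,dz_1 .
\]
We solve this system from the top, using that $A$ is strictly lower triangular. If $\tilde z_k=z_k$ for all $k<j$, the $j$th equation has no $d\zeta$ term. By Lemma \ref{cr}, $\tilde z_j-z_j$ is then holomorphic in $z_1$, with derivative $0$ for $j<m$ and $h$ for $j=m$. Hence $\tilde z_j=z_j$ for $j<m$, and $h$ is holomorphic in $z_1$.

Put $Q=\tilde f-f$. For $\xi=\eta=e_1$, equation \eqref{levi} says that
\[
Q''(x_1)=-4\re h(z_1).
\]
So $Q''(x_1)$ is a harmonic function of $z_1$, which means that $Q^{(4)}=0$ near $0$. The last equation determines $h$ up to an imaginary constant, so $h=g'$ with $g$ as in \eqref{shear} for some $\varepsilon$. The maps $F$ and $S_{Q,\varepsilon}$ now have the same $z$ and $\zeta$ components, and both take $(M_f,0)$ to $(M_{\tilde f},0)$. Their $w$ components thus differ by a purely imaginary CR function that vanishes at $0$. By Lemma \ref{cr}, $F=S_{Q,\varepsilon}$.
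\end{proof}

\section{The infinitesimal automorphism algebras}\label{algebras}

We first remove the special role of the origin. Consider the real affine fields
\begin{gather*}
Y_j=\partial_{z_j}-\zeta\partial_{z_{j+1}}+2z_{n-j}\partial_w\quad(1\le j<m),\qquad
Y_m=\partial_{z_m}+2z_1\partial_w,\\
Y_n=2\partial_\zeta+\sum_{j=1}^{m-1}(2j-n)z_j\partial_{z_{j+1}} .
\end{gather*}
Their flows preserve $u-P$. For $Y_1,\dots,Y_m$ this is \eqref{square}. Along the flow of $Y_n$, the derivative of $P$ is $2\sum_{j+k<n}(j-k)x_jx_ks^{n-1-j-k}=0$.

By these flows, imaginary translations and a real translation of $w$, any point of $M_f$ with $x_1=x_1^0$ can be moved to the origin of the hypersurface given by $f(\,\cdot+x_1^0)-f(x_1^0)$. These maps change $z_1$ and $\zeta$ only by constants. Hence Theorems \ref{class} and \ref{maps} apply at arbitrary points. In particular, a CR diffeomorphism between connected open subsets of $M_f$ satisfies
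\begin{equation}\label{general}
\tilde z_1=az_1+\kappa,\qquad\tilde\zeta=c\zeta+\kappa',\qquad
\psi(x_1)=a^2c^{2-n}\psi(ax_1+\re\kappa)
\end{equation}
for some constants $a,c\in\R\setminus\{0\}$ and $\kappa,\kappa'\in\C$.

\begin{proof}[Proof of Corollary \ref{sym}]
Let $X\in\hol(M_f,0)$, that is, let $X$ be a germ of a holomorphic vector field whose flow preserves $M_f$. Apply \eqref{general} to this flow and differentiate at time zero. We obtain a linear map
\[
\pi:\hol(M_f,0)\to\mathfrak a,\qquad X\mapsto\bigl(\dot a,\ \re\dot\kappa,\ (n-2)\dot c-2\dot a\bigr).
\]

The map $\pi$ is onto. Given $(\alpha,\beta,\gamma)\in\mathfrak a$, put $\mu=\gamma+4\alpha$. Then $Q=(\alpha x_1+\beta)f'-\mu f$ satisfies $Q^{(4)}=0$. Let $U$ generate the dilations with $Uz_1=\alpha z_1$ and $Uw=\mu w$, and let $G,g$ be given by \eqref{shear} with $\varepsilon=0$. Along the flow of
\[
X=U+\beta Y_1+G\partial_w+g\partial_{z_m},
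\]
the derivative of $u-P-f$ is $\mu(u-P)+Q-(\alpha x_1+\beta)f'=\mu(u-P-f)$. So $X\in\hol(M_f,0)$, and $\pi(X)=(\alpha,\beta,\gamma)$.

The kernel of $\pi$ contains the $2n+1$ independent fields
\[
i\partial_{z_0},\dots,i\partial_{z_n},\qquad Y_2,\dots,Y_n,\qquad Z=iz_1^2\partial_w+iz_1\partial_{z_m}.
\]
The values at $0$ of the first $2n$ of them span the hyperplane $dx_1=0$ in $T_0M_f$. Modulo these fields, any $X\in\ker\pi$ therefore vanishes at $0$, and then $Xz_1=X\zeta=0$. By Theorem \ref{maps} its flow consists of shears $S_{0,\varepsilon}$, so $X$ is a real multiple of $Z$. This proves the dimension formula. For $\psi=1+x^2,\ x,\ 1,\ 0$ the space $\mathfrak a$ has dimension $0,1,2,3$ respectively.

Local homogeneity means that the values of $\hol(M_f,0)$ span $T_0M_f$. This happens exactly when $\mathfrak a$ has an element with $\beta=1$. The solutions of $(\alpha x+1)\psi'=\gamma\psi$ are $Ce^{\gamma x}$ for $\alpha=0$ and $C(1+\alpha x)^{\gamma/\alpha}$ for $\alpha\ne0$. Rescaling as in \eqref{criterion} gives the stated list.
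\end{proof}

\end{document}
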